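\documentclass[11pt]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}[thm]{Example}

\newcommand{\B}{{\mathbb B}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\X}{{\mathbb X}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\op}{{\rm op}}

\title{Proper proximality via commutants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ding, Kunnawalkam Elayavalli and Peterson that, for a biexact group $\Gamma$, a von Neumann subalgebra of $L\Gamma$ with no amenable summand is properly proximal. The proof covers the general form of the theorem, for crossed products of abelian von Neumann algebras. It takes place in the commutant of a GNS representation, onto which one can average directly, and it uses no nuclearity, local reflexivity, biduals, or theory of operator bimodules. We also deduce, with a complete proof, the answer to Popa's question on inner amenable groups and free group factors.
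\end{abstract}

\maketitle

\section{Introduction}

Nonamenable subalgebras of free group factors admit very little approximate commutation. By a theorem of Ozawa \cite{Oz04}, no nonamenable subfactor of $L\F_2$ has property (Gamma). The method applies to any biexact group $\Gamma$, that is, any group for which left translation is a topologically amenable action on the spectrum of
\[
\bS(\Gamma) = \{ f \in \ell^\infty\Gamma \mid f(\,\cdot\, s) - f \in c_0(\Gamma) \text{ for every } s \in \Gamma \}.
\]
Inner amenability is the counterpart of property (Gamma) for groups \cite{Ef75}, but it is strictly weaker \cite{Va12}. This led Popa to ask whether $L\Lambda$ can embed into $L\F_2$ when $\Lambda$ is inner amenable and nonamenable.

Ding, Kunnawalkam Elayavalli and Peterson showed in \cite{DKEP23} that it cannot. Building on the work of Boutonnet, Ioana and Peterson for groups \cite{BIP21}, they attached to each tracial von Neumann algebra $M$ an operator system $\bS(M) \subset \B(L^2M)$, and called $M$ properly proximal when no $M$-central state on $\bS(M)$ is normal on $M$. There is also a version for inclusions, relative to the boundary piece $\X_B$ of a subalgebra $B$ (see Section~\ref{sec:pp}). The purpose of this note is to give a simpler proof of their main result \cite[Theorems 1.1 and 7.1]{DKEP23}.

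\begin{thm}[Ding, Kunnawalkam Elayavalli, Peterson]\label{thm:main}
Let $\Gamma$ be a biexact group.
\begin{enumerate}
\item\label{item:crossed} Let $\Gamma$ act by trace-preserving automorphisms on an abelian tracial von Neumann algebra $B$. If a von Neumann subalgebra $P \subset B \rtimes \Gamma$ has no amenable direct summand, then the inclusion $P \subset B \rtimes \Gamma$ is properly proximal relative to $\X_B$.
\item\label{item:group} If a von Neumann subalgebra $P \subset L\Gamma$ has no amenable direct summand, then $P$ is properly proximal.
\end{enumerate}
\end{thm}

Set $M = B \rtimes \Gamma$. One has to produce an amenable summand of $P$ from a $P$-central state $\varphi$ that is normal on $M$. Biexactness gives information about the $C^*$-algebra $A$ generated by $\bS(\Gamma)$, $B$ and $\Gamma$. The difficulty is that $A$ contains only a weakly dense part of $M$, which may miss $P$ altogether.

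The proof in \cite{DKEP23} first places $A$ in the relevant operator system, by results that rest on Magajna's strong operator bimodules and the noncommutative Grothendieck inequality. It then follows Boutonnet and Carderi \cite[Proposition 3.1]{BC15}. The full and reduced crossed products of an amenable action agree and are nuclear, so in the GNS representation $\pi$ of $\varphi_{|A}$ the algebra $\pi(A)''$ is injective. One embeds $M$ normally in a corner of $\pi(A)''$, extends this embedding to the basic construction, and concludes with the relative amenability criterion of \cite{OP10}. The variants in \cite{DKE24, Di22} follow the same plan. A second route, due to Ding and Peterson \cite{DP23}, goes through biexactness for von Neumann algebras. There, approximations on the reduced $C^*$-algebra are upgraded to the von Neumann algebra, either by local reflexivity or by a study of bimodule topologies. For Popa's question alone, Drimbe has given a proof by deformation/rigidity \cite{Dr22}.

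Our observation is that the difficulty disappears in the commutant $\pi(A)'$. If $\xi$ is the cyclic vector, then centrality of $\varphi$ lets all of $P$ act on the right, by $a\xi \mapsto ay\xi$. In the other direction, commutation with a dense subalgebra of $M$ passes to $M$ on any subspace where $M$ acts normally. Hence every operator in $\pi(A)'$ compresses to a right multiplication on $\overline{P\xi}$, and a summand of $P^\op$ is a retract of $\pi(A)'$ (Proposition~\ref{prop:retract}). Finally, the functions that witness amenability of the action give an explicit averaging onto $\pi(A)'$ (Lemma~\ref{lem:average}). The tools needed are the GNS construction, invariant means on abelian groups, the commutation theorem for a finite trace, and Arveson's extension theorem.

The closest earlier argument is the one in \cite{BC15}, to which we owe the idea of studying the centralizer of a state through its GNS representation. The choice of $A$ and the passage from (\ref{item:crossed}) to (\ref{item:group}) come from \cite{DKEP23}, and the averaging is classical. What we add is Proposition~\ref{prop:retract}, which links the averaging directly to $P$. No result from \cite{BC15} or \cite{DKEP23} is assumed. In particular, since we check biexactness of free groups in Example~\ref{examp:free}, we obtain a self-contained answer to Popa's question.

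\begin{cor}[\cite{DKEP23}]\label{cor:popa}
Let $\Gamma$ be a biexact group and $\Lambda$ an inner amenable group. If there is a normal embedding of $L\Lambda$ into $L\Gamma$, not necessarily unital or trace-preserving, then $\Lambda$ is amenable.
\end{cor}

\section{Preliminaries}

Groups are discrete, and no countability or separability is assumed. Unless stated otherwise, subalgebras are unital and carry the restricted trace. We abbreviate unital completely positive to u.c.p.

A von Neumann algebra $N$ is amenable if it is injective, and this holds for $N$ exactly when it holds for $N^\op$. By Arveson's extension theorem $\B(\cK)$ is injective for every Hilbert space $\cK$. Thus $N$ is amenable whenever its identity map is a composition of u.c.p.\ maps $N \to \B(\cK) \to N$.

\subsection{Properly proximal inclusions}\label{sec:pp}

The definitions here are those of \cite{DKEP23}. Let $(M, \tau)$ be a tracial von Neumann algebra, write $\hat x \in L^2M$ for the vector given by $x \in M$, and let $J\hat x = \widehat{x^*}$. For $T \in \B(L^2M)$ put
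\[
\| T \|_{\infty, 1} = \sup \{ | \langle T \hat a, \hat b \rangle | \mid a, b \in M, \ \| a \|, \| b \| \leq 1 \}.
\]
This norm is at most the operator norm and is invariant under adjoints. It does not increase when $T$ is multiplied on either side by a contraction in $M$ or in $JMJ$. Moreover, the identity $\langle [T, JxJ] \hat a, \hat b \rangle = \langle T \widehat{a x^*}, \hat b \rangle - \langle T \hat a, \widehat{b x} \rangle$ gives
\begin{equation}\label{eq:commutator}
\| [T, JxJ] \|_{\infty, 1} \leq 2 \| T \| \| x \|_2, \qquad x \in M.
\end{equation}

Let $B \subset M$ be a von Neumann subalgebra and $e_B$ the projection onto $L^2B$. The boundary piece $\X_B$ is the norm closed span of the operators
\[
x_1 Jy_1J \, e_B T e_B \, Jy_2J x_2, \qquad x_1, x_2, y_1, y_2 \in M, \quad T \in \B(L^2M).
\]
Let $\K^{\infty, 1}_{\X_B}(M)$ be its $\| \cdot \|_{\infty, 1}$-closure in $\B(L^2M)$, and set
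\[
\bS_{\X_B}(M) = \{ T \in \B(L^2M) \mid [T, JxJ] \in \K^{\infty, 1}_{\X_B}(M) \text{ for every } x \in M \}.
\]
By the properties of $\| \cdot \|_{\infty, 1}$ listed above, $\K^{\infty, 1}_{\X_B}(M)$ is norm closed, self-adjoint, and stable under multiplication on both sides by $M$ and $JMJ$. So $\bS_{\X_B}(M)$ is a norm closed operator system that is stable under multiplication on both sides by $M$. When $B = \C$ we have $\X_B = \K(L^2M)$, and we write $\K^{\infty, 1}(M)$ and $\bS(M)$.

For a von Neumann subalgebra $P \subset M$, a state $\varphi$ on $\bS_{\X_B}(M)$ is $P$-central if $\varphi(yT) = \varphi(Ty)$ for all $y \in P$ and $T \in \bS_{\X_B}(M)$. The inclusion $P \subset M$ is properly proximal relative to $\X_B$ if no such state is normal on $M$. Proper proximality of $M$ itself is the case $P = M$ and $B = \C$.

\subsection{Biexact groups}

An action $\alpha$ of $\Gamma$ on a unital abelian $C^*$-algebra $C$ is topologically amenable if there is a net of finitely supported functions $h_i : \Gamma \to C_+$ such that
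\begin{equation}\label{eq:amenable}
\sum_{t \in \Gamma} h_i(t) = 1 \quad \text{and} \quad \lim_i \Big\| \sum_{t \in \Gamma} | \alpha_s(h_i(t)) - h_i(st) | \Big\| = 0 \quad \text{for all } s \in \Gamma.
\end{equation}
This is the usual definition \cite[Section 4.3]{BO08}, by approximately equivariant continuous maps $\mu_i$ from the spectrum of $C$ to ${\rm Prob}(\Gamma)$, written in the coordinates $h_i(t)(x) = \mu_i(x)(t)$. Finite support is no restriction, since $\mu_i$ has compact range in $\ell^1\Gamma$ and so can be truncated and renormalized. The group $\Gamma$ is biexact if (\ref{eq:amenable}) can be achieved for left translation on $C = \bS(\Gamma)$.

\begin{examp}\label{examp:free}
We recall the standard reason why a free group $\Gamma$ of finite rank is biexact. For a reduced word $x$, let $x_k$ be its initial segment of length $\min(k, |x|)$, and set $\mu_n(x) = \frac{1}{n} \sum_{k = 1}^n \delta_{x_k}$. These measures are supported in the ball of radius $n$, and $\mu_n(xs) = \mu_n(x)$ once $|x| \geq n + |s|$. Hence $h_n(t)(x) = \mu_n(x)(t)$ defines a finitely supported function $h_n : \Gamma \to \bS(\Gamma)_+$. If $|s| = 1$, then the sequences $(s x_k)_k$ and $((sx)_k)_k$ agree up to a shift by one place. It follows that $\| s \mu_n(x) - \mu_n(sx) \|_1 \leq 2|s|/n$ for all $s, x \in \Gamma$, which gives (\ref{eq:amenable}).
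\end{examp}

\section{Central states and commutants}

The following proposition is the main step. It involves no group and no approximation property.

\begin{prop}\label{prop:retract}
Let $P \subset M \subset \B(\cH)$ be von Neumann algebras, and let $A \subset \B(\cH)$ be a unital $C^*$-subalgebra such that $A \cap M$ is ultraweakly dense in $M$. Suppose $\varphi$ is a state on $\B(\cH)$ that is normal on $M$ and satisfies
\begin{equation}\label{eq:invariant}
\varphi(u^* a u) = \varphi(a), \qquad a \in A, \ u \in \cU(P).
\end{equation}
Let $\pi : A \to \B(\cK)$ be the GNS representation of $\varphi_{|A}$. Then the support $z$ of $\varphi_{|P}$ is central in $P$, and there are a unital $*$-homomorphism $\rho : (Pz)^\op \to \pi(A)'$ and a u.c.p.\ map $\Psi : \pi(A)' \to (Pz)^\op$ with $\Psi \circ \rho = {\rm id}$.
\end{prop}

\begin{proof}
By density and normality, (\ref{eq:invariant}) also holds for $a \in M$. So $\varphi_{|P}$ is a normal trace, $z$ is central, and $\varphi$ is a faithful normal tracial state on $Pz$.

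Let $\B(\cH)$ act on the GNS space of $\varphi$, with cyclic vector $\xi$. We omit this representation from the notation, and take $\cK = \overline{A\xi}$ and $\pi(a) = a_{|\cK}$. Since $\varphi_{|M}$ is normal, $M$ acts normally on $\overline{M\xi}$. Thus for each $\eta \in M\xi$,
\begin{equation}\label{eq:continuous}
M \ni x \mapsto x\eta \ \text{ is continuous from the ultraweak to the weak topology.}
\end{equation}
As $\cK$ is weakly closed and contains $(A \cap M)\xi$, we get $M\xi \subset \cK$.

For $a \in A$ and $u \in \cU(P)$ we therefore have $au\xi \in \cK$, and $\| au\xi \| = \| a\xi \|$ by (\ref{eq:invariant}). Hence the formula
\[
\rho(y) a \xi = a y \xi, \qquad a \in A,
\]
defines an isometry of $\cK$ when $y \in \cU(P)$ and, by taking linear combinations, a bounded operator for every $y \in P$. These operators commute with $\pi(A)$. By (\ref{eq:continuous}), the formula extends from $A \cap M$ to $M$:
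\begin{equation}\label{eq:right}
\rho(y) x \xi = x y \xi, \qquad x \in M, \ y \in P.
\end{equation}
In particular $\rho(y_1)\rho(y_2)\xi = y_2 y_1 \xi = \rho(y_2 y_1)\xi$, so $\rho(y_1)\rho(y_2) = \rho(y_2 y_1)$ because $\xi$ is separating for $\pi(A)'$. For $u \in \cU(P)$ the isometry $\rho(u)$ then has inverse $\rho(u^*)$, so $\rho$ preserves adjoints. Also $\rho(z) = 1$, since $z\xi = \xi$. Thus $\rho$ restricts to a unital $*$-homomorphism $(Pz)^\op \to \pi(A)'$.

Now let $V$ be the inclusion of $\overline{P\xi} = L^2(Pz, \varphi)$ into $\cK$. Given $T \in \pi(A)'$ and $\eta, \zeta \in P\xi$, the equality
\[
\langle T x \eta, \zeta \rangle = \langle T \eta, x^* \zeta \rangle
\]
holds for $x \in A \cap M$, and hence for all $x \in M$ by (\ref{eq:continuous}). Taking $x \in Pz$ shows that $V^* T V$ commutes with the left action of $Pz$ on $L^2(Pz, \varphi)$. By the commutation theorem, $V^* T V$ is right multiplication by a unique element $\Psi(T) \in Pz$. The right multiplications form a copy of $(Pz)^\op$, so $\Psi : \pi(A)' \to (Pz)^\op$ is u.c.p. Finally, (\ref{eq:right}) gives $\Psi(\rho(y)) = y$ for $y \in Pz$.
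\end{proof}

To apply the proposition we need a conditional expectation onto $\pi(A)'$. That amenable actions provide such expectations goes back to Zimmer \cite{Zi77} and Anantharaman-Delaroche \cite{AD87}. We include the argument.

\begin{lem}\label{lem:average}
Let $C \subset \B(\cK)$ be a unital abelian $C^*$-subalgebra, and let $v : \Gamma \to \cU(\cK)$ be a representation normalizing $C$. If the conjugation action of $\Gamma$ on $C$ is topologically amenable, then there is a conditional expectation from $\B(\cK)$ onto $R = (C \cup v(\Gamma))'$.
\end{lem}

\begin{proof}
Averaging $w T w^*$ against an invariant mean on the discrete abelian group of unitaries $w \in C$ gives a conditional expectation $F : \B(\cK) \to C'$. Take $h_i$ as in (\ref{eq:amenable}) and set
\[
E_i(T) = \sum_{t \in \Gamma} h_i(t) \, v_t T v_t^*, \qquad T \in C'.
\]
The $v_t$ normalize $C'$, and the $h_i(t)$ are positive central elements of $C'$ with sum $1$. So $E_i : C' \to C'$ is u.c.p.\ and fixes $R$ pointwise. For $s \in \Gamma$ we have
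\[
v_s E_i(T) v_s^* - E_i(T) = \sum_{t \in \Gamma} c_t \, v_{st} T v_{st}^*, \qquad \text{where } c_t = v_s h_i(t) v_s^* - h_i(st).
\]
Each $c_t$ is self-adjoint and central in $C'$. If $T$ is a self-adjoint contraction, the sum therefore lies between $-\sum_t |c_t|$ and $\sum_t |c_t|$, and so tends to $0$ in norm by (\ref{eq:amenable}). Hence any point-ultraweak cluster point of the maps $E_i \circ F$ is a u.c.p.\ map into $R$ that fixes $R$ pointwise.
\end{proof}

\section{Subalgebras of crossed products by biexact groups}

Let $\Gamma$ act by trace-preserving automorphisms on a tracial von Neumann algebra $B$, and let $M = B \rtimes \Gamma$, with canonical unitaries $u_t$. We have $L^2M = \bigoplus_{t \in \Gamma} \cH_t$, where $\cH_t = u_t L^2B$. We view $f \in \ell^\infty\Gamma$ as the operator that multiplies $\cH_t$ by $f(t)$. Then $\ell^\infty\Gamma$ commutes with $B$ and $JBJ$, since these preserve each $\cH_t$, and conjugation by $u_s$ acts on $\ell^\infty\Gamma$ by left translation. It follows that
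\[
A = \overline{\rm span} \{ f b u_s \mid f \in \bS(\Gamma), \ b \in B, \ s \in \Gamma \} \subset \B(L^2M)
\]
is a unital $C^*$-algebra, and $A \cap M$ is ultraweakly dense in $M$.

The next inclusion appears in \cite[Section 7]{DKEP23}. It requires only the estimate (\ref{eq:commutator}), a form of the elementary half of \cite[Proposition 3.1]{DKEP23}.

\begin{lem}\label{lem:inclusion}
We have $A \subset \bS_{\X_B}(M)$.
\end{lem}

\begin{proof}
Since $\bS_{\X_B}(M)$ is norm closed and stable under multiplication by $M$, it is enough to show that it contains each $f \in \bS(\Gamma)$. The projection onto $\cH_t$ is $u_t e_B u_t^*$, so $c_0(\Gamma) \subset \X_B$. If $x = b u_s^*$ with $b \in B$ and $s \in \Gamma$, then $JxJ$ maps $\cH_t$ into $\cH_{ts}$, and therefore
\[
[f, JxJ] = JxJ \, \big( f(\,\cdot\, s) - f \big) \in \X_B.
\]
Such elements $x$ span a $\| \cdot \|_2$-dense subspace of $M$. By (\ref{eq:commutator}), we then have $[f, JxJ] \in \K^{\infty, 1}_{\X_B}(M)$ for every $x \in M$.
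\end{proof}

\begin{thm}\label{thm:support}
Suppose $\Gamma$ is biexact and $B$ is abelian. Let $P \subset M$ be a von Neumann subalgebra, and let $\varphi$ be a $P$-central state on $\bS_{\X_B}(M)$ that is normal on $M$. Then the support $z$ of $\varphi_{|P}$ is a nonzero central projection of $P$, and $Pz$ is amenable.
\end{thm}

\begin{proof}
Extend $\varphi$ to a state on $\B(L^2M)$ by the Hahn-Banach theorem. By Lemma~\ref{lem:inclusion} and centrality, $\varphi$ satisfies (\ref{eq:invariant}). Proposition~\ref{prop:retract} shows that $z$ is central, and provides $\pi$, $\rho$ and $\Psi$.

The $C^*$-algebra $C$ generated by $\pi(\bS(\Gamma))$ and $\pi(B)$ is abelian and is normalized by the unitaries $\pi(u_t)$. If $h_i : \Gamma \to \bS(\Gamma)_+$ witness biexactness, then the functions $\pi \circ h_i$ satisfy (\ref{eq:amenable}) for $C$. Since $C$ and the $\pi(u_t)$ generate $\pi(A)$, Lemma~\ref{lem:average} gives a conditional expectation $E : \B(\cK) \to \pi(A)'$. The composition
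\[
(Pz)^\op \xrightarrow{\ \rho\ } \B(\cK) \xrightarrow{\ \Psi \circ E\ } (Pz)^\op
\]
is the identity, and so $Pz$ is amenable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (\ref{item:crossed}) is immediate from Theorem~\ref{thm:support}.

For (\ref{item:group}), let $M = L\Gamma$ and let $\Theta : \B(L^2M) \to \B(L^2P)$ be the compression $T \mapsto e_P T e_P$. This u.c.p.\ map is bimodular over $P$ and over $JPJ$, takes compact operators to compact operators, and does not increase $\| \cdot \|_{\infty, 1}$. Hence it maps $\K^{\infty, 1}(M)$ into $\K^{\infty, 1}(P)$, and $\bS(M)$ into $\bS(P)$. On $M$ it is the trace-preserving conditional expectation onto $P$.

If $P$ is not properly proximal, choose a $P$-central state $\psi$ on $\bS(P)$ that is normal on $P$. Then $\psi \circ \Theta$ is a $P$-central state on $\bS(M)$ that is normal on $M$. Theorem~\ref{thm:support}, with $B = \C$, gives an amenable direct summand of $P$.
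\end{proof}

\begin{rem}
Let $I \subset \ell^\infty\Gamma$ be a closed ideal that is invariant under left and right translation. Let $\X \subset \B(L^2M)$ be a self-adjoint subspace that contains $I$ and is stable under multiplication by $M$ and $JMJ$. The proofs of Lemma~\ref{lem:inclusion} and Theorem~\ref{thm:support} are unchanged if $c_0(\Gamma)$ is replaced by $I$ in the definition of biexactness, and $\X_B$ is replaced by $\X$. So the argument also applies to groups that are biexact relative to subgroups, as considered in \cite{DKE24, Di22}.
\end{rem}

\subsection{Inner amenable groups}

A group $\Lambda$ is inner amenable if $\ell^\infty\Lambda$ has a conjugation invariant state $m$ that vanishes on $c_0(\Lambda)$. We turn $m$ into a central state, adapting \cite[Proposition 4.11]{BIP21} and \cite[Section 6]{DKEP23}.

\begin{proof}[Proof of Corollary~\ref{cor:popa}]
Let $M = L\Gamma$ and identify $L\Lambda$ with its image in $M$. Denote its unit by $p$ and its canonical unitaries by $v_h$, $h \in \Lambda$. Set $P = L\Lambda \oplus \C(1 - p)$ and $w_k = v_k + 1 - p \in \cU(P)$. With $m$ as above, define a state on $\B(L^2M)$ by
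\[
\varphi(T) = \frac{1}{\tau(p)} \, m\big( h \mapsto \langle T \widehat{v_h}, \widehat{v_h} \rangle \big).
\]
For $x \in M$ we have $\varphi(x) = \tau(xp)/\tau(p)$, so $\varphi_{|M}$ is normal and $\varphi_{|P}$ has support $p$. Since the embedding is normal, $\widehat{v_h} \to 0$ weakly as $h \to \infty$, and so $\varphi$ vanishes on the compact operators. As $|\varphi(T)| \leq \| T \|_{\infty, 1}/\tau(p)$, it vanishes on $\K^{\infty, 1}(M)$.

The unitary $U_k = w_k J w_k J$ sends $\widehat{v_h}$ to $\widehat{v_{khk^{-1}}}$, so $\varphi$ is invariant under conjugation by $U_k$. If $T \in \bS(M)$, then $w_k^* T w_k \in \bS(M)$, and hence
\[
U_k^* T U_k - w_k^* T w_k = J w_k^* J \, [ w_k^* T w_k, J w_k J ] \in \K^{\infty, 1}(M).
\]
Therefore $\varphi(w_k^* T w_k) = \varphi(T)$ for all $T \in \bS(M)$.

Consider the space of those $y \in P$ with $\varphi(yT) = \varphi(Ty)$ for all $T \in \bS(M)$. It contains each $w_k$, as we see by replacing $T$ with $w_k T$ above. By the Cauchy-Schwarz inequality it contains $1 - p$ and is $\| \cdot \|_2$-closed in $P$, so it is all of $P$. Theorem~\ref{thm:support} now shows that $Pp = L\Lambda$ is amenable.

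Finally, compose a conditional expectation $\B(\ell^2\Lambda) \to L\Lambda$ with the canonical trace. The restriction of this state to $\ell^\infty\Lambda$ is a left invariant mean, so $\Lambda$ is amenable.
\end{proof}

By Example~\ref{examp:free} and the inclusion $L\F_\infty \subset L\F_2$, the conclusion of the corollary holds for embeddings into $L\F_n$ for every $2 \leq n \leq \infty$.

\end{document}
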